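\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HC}{\mathsf{HamCon}}

\title{A short proof of robust Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joos, Lang and Sanhueza-Matamala proved that if almost all induced subgraphs of constant order of a hypergraph are Hamilton connected, in a minimum degree sense, then a sparse random subgraph is still Hamiltonian. Their theorem covers tilings, powers of cycles and hypergraph cycles. We give a short and self-contained proof.

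A random embedding of the cycle is obtained by conditioning one uniformly random permutation. A single fragmentation inequality then gives both the bound with a logarithmic factor and the bound without it. The argument needs a weaker degree condition, and it replaces the factor $\omega(1)$ in the second bound by a constant.
\end{abstract}

\maketitle

\section{Introduction}

Many conditions that force a spanning substructure continue to do so after most edges have been deleted at random. The model result is due to Krivelevich, Lee and Sudakov~\cite{KLS14}: if an $n$-vertex graph has minimum degree at least $n/2$ and each edge is kept with probability $C\log n/n$, then a Hamilton cycle typically survives. Since the work of Frankston, Kahn, Narayanan and Park~\cite{FKNP21}, statements of this kind are usually proved by constructing a `spread' distribution on the copies of the guest structure~\cite{KKKOP22,KMP23,PSSS22}.

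Joos, Lang and Sanhueza-Matamala~\cite{JLS23} established a general theorem in this direction. Its guests are `chains', which arise by gluing copies of a fixed hypergraph in a cyclic fashion. Its hosts are only required to be Hamilton connected on typical vertex sets of constant size, and only between designated ends. Here we give a new proof of this theorem in a slightly stronger form (Theorem~\ref{thm:main}). No external result is used.

\smallskip

\textbf{Earlier proofs.} The distribution in~\cite{JLS23} is built in stages. Spread perfect matchings in two auxiliary hypergraphs provide short chains and the connections between them. A long enumeration then controls how a given subgraph can be divided between the stages. The passage to the sparsification relies on~\cite{FKNP21} and, where no logarithm is wanted, on a result of Espuny D\'iaz and Person~\cite{EP23}.

The closest approach to ours is that of Kelly, M\"uyesser and Pokrovskiy~\cite{KMP23}, who treat minimum degree conditions under which all ends can be connected. They split the vertices randomly into clusters of constant size and embed the guest deterministically inside each cluster. Some clusters are bad, and these are repaired by a random redistribution that is analysed with concentration inequalities. They conclude with~\cite{FKNP21} and a theorem of Spiro~\cite{Spi23}.

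\smallskip

\textbf{The embedding.} We adopt the clusters of~\cite{KMP23}, but we do not repair anything. Instead, we condition on the event that nothing goes wrong. This is possible because we let each cluster determine its own end, so that every possible failure involves just two consecutive clusters.

The conditioning is controlled by the local lemma for permutations of Erd\H{o}s and Spencer~\cite{ES91} and Lu and Sz\'ekely~\cite{LS07}, which the latter authors already applied to perfect matchings in very dense hypergraphs. Bounds for the conditional distribution in the local lemma go back to Haeupler, Saha and Srinivasan~\cite{HSS11}. They were used to construct spread measures by Jain and Pham~\cite{JP22}, and recently for rainbow Hamilton cycles by Aigner-Horev, Hefetz and Person~\cite{AHP26}. We prove the version we need directly, by an induction in the style of Rosenfeld~\cite{Ros20}.

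\smallskip

\textbf{The threshold.} We use the fragmentation method of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ21} and of~\cite{FKNP21}. Kahn, Narayanan and Park~\cite{KNP21} discovered that boundedly many rounds of fragmentation can suffice, and our count of connected subgraphs follows theirs. We take the planted density from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ22}. We also track the expected size of a fragment, as do Rao~\cite{Rao20} and Tao~\cite{Tao20}, and we choose fragments minimally, as do Rao and Park and Pham~\cite{PP24}. Our contribution to this part is the observation that one exponential moment bounds the factor by which a round shrinks the expected size. This requires no truncation and no separate last round, and it covers both ranges of the theorem.

\subsection*{Overview}
Section~\ref{sec:framework} contains the definitions and the theorem. In Section~\ref{sec:main}, we deduce the theorem from three lemmas, which are proved in Sections~\ref{sec:embedding}, \ref{sec:overlap} and~\ref{sec:threshold}. Section~\ref{sec:conclusion} collects some final remarks.

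\section{The framework for robust Hamiltonicity}\label{sec:framework}

We begin by recalling the setting of~\cite{JLS23}.

\subsection*{Notation}
Let $[n]=\{1,\dots,n\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$. Logarithms have base~$\eu$. For an $s$-uniform hypergraph $P$, the minimum number of edges through a set of $q$ vertices is denoted by $\delta_q(P)$. Double counting shows that, if $P$ has $n$ vertices, then
\begin{equation}\label{eq:monotone}
\delta_{q'}(P)\Big/\binom{n-q'}{s-q'}\ \geq\ \delta_q(P)\Big/\binom{n-q}{s-q}\qquad\text{for } 0\leq q'\leq q\leq s.
\end{equation}

The edges of a \emph{digraph} are tuples of distinct vertices, and a \emph{$j$-edge} is an edge with $j$ entries. A \emph{$k$-digraph} has only $k$-edges, and a \emph{$(k,\ell)$-digraph} has only $k$-edges and $\ell$-edges. The numbers of vertices and edges of $G$ are $v(G)$ and $e(G)$. A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. The sparsification $G^{(k)}_p$ arises from $G$ by replacing its set of $k$-edges with a $p$-random subset. Asymptotic statements refer to $n\to\infty$, with $k,\ell,r,s_1,d,\lambda$ and $L$ fixed.

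\subsection*{Links and chains}
Let $k\geq2$, $r\geq1$ and $\ell\geq0$ satisfy $r+\ell\geq k$. A \emph{$(k,\ell,r)$-link} is a $k$-digraph $L$ on $[r+\ell]$ with no edge inside its last $\ell$ vertices. Write $L+a$ for the copy of $L$ obtained by adding $a$ to every vertex. The union of the links
\[
L,\ L+r,\ \dots,\ L+(m-1)r
\]
is an \emph{$L$-chain} on $[rm+\ell]$. If $n=rm\geq2(r+\ell)$ and the vertices are read modulo $n$, the same union is the \emph{closed $L$-chain} on $\ZZ_n$, which we denote by $H_n$. A spanning copy of a (closed) $L$-chain in a digraph is called \emph{Hamilton}. A copy of an $L$-chain goes \emph{from $X$ to $Y$} if its vertex order begins with the tuple $X$ and finishes with the tuple $Y$.

\begin{definition}[Hamilton connectedness]
The family $\HC_L$ consists of the $(k,\ell)$-digraphs that have two disjoint $\ell$-edges and contain a Hamilton $L$-chain from $X$ to $Y$ for all disjoint $\ell$-edges $X$ and~$Y$.
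\end{definition}

For $\ell=0$, the empty tuple counts as an $\ell$-edge that is disjoint from itself, so the definition just asks for a Hamilton $L$-chain.

\begin{definition}[Property graph~\cite{Lan23}]
For a digraph $G$ and a family $\mathsf{P}$ of digraphs, $P^{(s)}(G,\mathsf{P})$ is the hypergraph on $V(G)$ formed by the $s$-sets $S$ with $G[S]\in\mathsf{P}$.
\end{definition}

Lastly, $H_n$ is \emph{$(d,\lambda)$-balanced} if every subgraph $I\subseteq H_n$ with at least one edge satisfies
\begin{enumerate}[label=\upshape(B\arabic*)]
\item\label{B1} $e(I)\leq d\,v(I)$, and
\item\label{B2} $e(I)\leq d\,v(I)-\lambda$ provided that $v(I)\leq n/(2v(L))$.
\end{enumerate}

\subsection*{Main result}
We prove the following statement.

\begin{theorem}[Robustness of chains]\label{thm:main}
Given $k\geq2$, $r\geq1$, $\ell\geq0$ and $s_1\geq5(r+\ell)$, there is a constant $C$ with the following property. Let $d,\lambda>0$, and let $L$ be a $(k,\ell,r)$-link for which $H_n$ is $(d,\lambda)$-balanced whenever $n$ is large. Let $G$ be a $(k,\ell)$-digraph on $n$ vertices, where $r$ divides $n$. With $q=\ell+1$, assume that
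\begin{equation}\label{eq:degree}
\delta_q\big(P^{(s)}(G,\HC_L)\big)\geq(1-s^{-2})\binom{n-q}{s-q}
\quad\text{for all $s_1\leq s\leq4s_1$ with $s\equiv\ell\bmod r$.}
\end{equation}
Then with high probability $G^{(k)}_p$ has a closed Hamilton $L$-chain, provided that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{i} $\lambda\geq d$ and $p\geq Cn^{-1/d}\log n$, or
\item\label{ii} $\lambda>d$ and $p\geq C\lceil 2d/(\lambda-d)\rceil\, n^{-1/d}$.
\end{enumerate}
\end{theorem}

This contains the main result of Joos, Lang and Sanhueza-Matamala~\cite[Theorem~3.5]{JLS23}. They assume~\eqref{eq:degree} with $q=2\ell+1$, which implies our assumption by~\eqref{eq:monotone}, and they require $p=\omega(n^{-1/d})$ in part~\ref{ii}.

\subsection*{Outline of the proof}
We first embed $H_n$ randomly into $G$ so that any $j$ vertices land on prescribed images with probability at most $(K/n)^j$. Only this step uses~\eqref{eq:degree}. Balancedness then shows that the random copy tends to share few edges with any fixed piece of a chain. Finally, we expose the sparsification in rounds of density $Cn^{-1/d}$. Each round multiplies our bound on the expected number of missing edges by $n^{1-\lambda/d}/3$. So $\log n$ rounds are enough if $\lambda\geq d$, and boundedly many are enough if $\lambda>d$.

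\section{Proof of the main result}\label{sec:main}

We state one lemma for each of the three steps and then combine them.

\subsection{Vertex-spread embeddings}
Following Pham, Sah, Sawhney and Simkin~\cite{PSSS22}, we call a random bijection $\phi\colon X\to V$ \emph{$\rho$-vertex-spread} if
\[
\PP[\phi(x_1)=v_1,\dots,\phi(x_j)=v_j]\leq\rho^j
\]
for all $j$, all distinct $x_1,\dots,x_j\in X$ and all distinct $v_1,\dots,v_j\in V$. An \emph{embedding} of $H_n$ into an $n$-vertex digraph $G$ is a bijection $\ZZ_n\to V(G)$ that maps edges to edges.

\begin{lemma}[Vertex-spread embedding]\label{lem:embedding}
Let $L$ be a $(k,\ell,r)$-link, let $s_1\geq5(r+\ell)$, and let $n$ be a sufficiently large multiple of $r$. If an $n$-vertex $(k,\ell)$-digraph $G$ satisfies~\eqref{eq:degree} with $q=\ell+1$, then there is a $(44s_1/n)$-vertex-spread random embedding of $H_n$ into $G$.
\end{lemma}

\subsection{From vertex-spread embeddings to small overlaps}
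Let $A$ be a random subset of a finite set. Its \emph{outcomes} are the values that it takes with positive probability. For $p,\theta>0$, we say that $A$ has \emph{$(p,\theta)$-small overlaps} if
\begin{equation}\label{eq:overlap}
\EE\big[(\eu/p)^{|A\cap S|}\big]\leq\eu^{\theta|S|}\qquad\text{for every subset $S$ of an outcome of $A$.}
\end{equation}

\begin{lemma}[Small overlaps]\label{lem:overlap}
Given $k,\ell,r$ and $K\geq1$, there is a constant $C$ such that the following holds for all $\lambda\geq d>0$ and all sufficiently large multiples $n$ of $r$. Let $L$ be a $(k,\ell,r)$-link for which $H_n$ is $(d,\lambda)$-balanced, and let $\phi$ be a $(K/n)$-vertex-spread random embedding of $H_n$ into an $n$-vertex digraph. Then the edge set $\phi(E(H_n))$ has $(Cn^{-1/d},\,n^{1-\lambda/d}/3)$-small overlaps.
\end{lemma}

\subsection{From small overlaps to thresholds}
The last lemma holds for arbitrary set systems.

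\begin{lemma}[Threshold Lemma]\label{lem:threshold}
Let $0<p\leq1$ and $\theta>0$, and let $A$ be a random subset of a finite set $Z$ with $(p,\theta)$-small overlaps. Then, for every integer $j\geq0$, the probability that the union of $j$ independent $p$-random subsets of $Z$ contains no outcome of $A$ is at most $\theta^j\,\EE|A|$.
\end{lemma}

\subsection{Putting the lemmas together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ from Lemma~\ref{lem:overlap} with $K=44s_1$, and let $n$ be large. Set $p_0=Cn^{-1/d}$ and $\theta=n^{1-\lambda/d}/3$. Let $\phi$ be the random embedding from Lemma~\ref{lem:embedding}. By Lemma~\ref{lem:overlap}, the set $A=\phi(E(H_n))$ has $(p_0,\theta)$-small overlaps. Each outcome of $A$ is the edge set of a closed Hamilton $L$-chain in $G$ and has size at most $e(L)n$.

Let $j=\lfloor\log n\rfloor$ in case~\ref{i} and $j=\lceil2d/(\lambda-d)\rceil$ in case~\ref{ii}, so that $jp_0\leq p$. The union of $j$ independent $p_0$-random sets of $k$-edges of $G$ is $p'$-random for some $p'\leq p$. Hence, by Lemma~\ref{lem:threshold}, the probability that $G^{(k)}_p$ has no closed Hamilton $L$-chain is at most $\theta^je(L)n$. This tends to zero, because $\theta^j\leq3^{-j}\leq3n^{-\log3}$ in case~\ref{i} and $\theta^j\leq n^{-2}$ in case~\ref{ii}.
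\end{proof}

\section{Proof of Lemma~\ref{lem:embedding}}\label{sec:embedding}

We start with the required form of the local lemma for permutations.

\begin{lemma}[Conditioned bijection]\label{lem:local}
Let $\pi\colon X\to V$ be a uniformly random bijection between two sets of size $n$. For $i\in[m]$, let $\cE_i$ be an event that is determined by the restriction of $\pi$ to a set $X_i\subseteq X$ with $1\leq|X_i|\leq t$. Suppose that
\begin{equation}\label{eq:local}
\sum_{i\colon x\in X_i}\PP[\cE_i\mid\pi(x)=v]\leq\frac1{2\eu t}\qquad\text{for all $x\in X$ and $v\in V$.}
\end{equation}
Then with positive probability no $\cE_i$ occurs, and conditioned on this, $\pi$ is $(11/n)$-vertex-spread.
\end{lemma}

\begin{proof}
Take $X$ and $V$ to be disjoint, and view $\pi$ as a perfect matching between them. For a matching $F$ between $X$ and $V$, let $V(F)$ be the set of the $2|F|$ points that it covers. Note that $\PP[F\subseteq\pi]=1/(n)_{|F|}$. Each $\cE_i$ is a disjoint union of events $F\subseteq\pi$, for certain matchings $F$ with domain $X_i$. We call these matchings \emph{forbidden}. By~\eqref{eq:local}, the probabilities $\PP[F\subseteq\pi]$ of the forbidden matchings through a given pair $xv$ sum to at most $1/(2\eu tn)$. Every point $z\in X\cup V$ lies in $n$ pairs, so
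\begin{equation}\label{eq:weight}
\sum_{F\text{ forbidden},\ z\in V(F)}\PP[F\subseteq\pi]\leq\frac1{2\eu t}.
\end{equation}
For $U\subseteq X\cup V$, let $\cA_U$ be the event that $\pi$ contains no forbidden matching $F$ with $V(F)\subseteq U$.

\begin{claim}\label{cl:switch}
For every matching $F$ and every $U$, we have $\PP[F\subseteq\pi,\ \cA_U]\leq\PP[F\subseteq\pi]\,\PP[\cA_{U\setminus V(F)}]$.
\end{claim}

\begin{proofclaim}
Let $F'$ be any of the $(n)_{|F|}$ matchings with the same domain as $F$. Fix a permutation $\sigma$ of $V$ with $\sigma\circ F=F'$ that moves only points covered by $F$ or $F'$. If $F\subseteq\pi$, then $F'\subseteq\sigma\circ\pi$. Moreover, every pair $xv$ of $\sigma\circ\pi$ that is not in $\pi$ meets $V(F)$. Indeed, $\sigma$ moves $v$, so either $F$ covers $v$, or $xv\in F'$ and then $F$ covers $x$. Since $\pi\mapsto\sigma\circ\pi$ is injective, it follows that
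\[
\PP[F\subseteq\pi,\ \cA_U]\leq\PP[F'\subseteq\pi,\ \cA_{U\setminus V(F)}].
\]
Summing over $F'$ gives the claim.
\end{proofclaim}

Let $\beta=1-1/(2t)$. Then $\beta\geq1/2$ and $\beta^{-(2t-1)}\leq\eu$.

\begin{claim}\label{cl:ratio}
For every $U$ and every $z\in U$, we have $\PP[\cA_U]\geq\beta\,\PP[\cA_{U\setminus\{z\}}]$.
\end{claim}

\begin{proofclaim}
We use induction on $|U|$. Let $U'=U\setminus\{z\}$. If $\cA_{U'}$ holds and $\cA_U$ fails, then $\pi$ contains a forbidden matching $F$ that covers $z$. For such an $F$, the set $U'\setminus V(F)$ arises from $U'$ by deleting at most $2t-1$ points. So Claim~\ref{cl:switch} and the induction hypothesis give
\[
\PP[F\subseteq\pi,\ \cA_{U'}]\leq\PP[F\subseteq\pi]\,\beta^{-(2t-1)}\,\PP[\cA_{U'}]\leq\eu\,\PP[F\subseteq\pi]\,\PP[\cA_{U'}].
\]
Summing over $F$ and using~\eqref{eq:weight}, we find $\PP[\cA_{U'}]-\PP[\cA_U]\leq\PP[\cA_{U'}]/(2t)$.
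\end{proofclaim}

The event that no $\cE_i$ occurs is $\cA_U$ with $U=X\cup V$. As $\PP[\cA_\emptyset]=1$, Claim~\ref{cl:ratio} gives $\PP[\cA_U]\geq\beta^{2n}>0$. For a matching $F$ with $j$ pairs, the two claims and the bound $(n)_j\geq(n/\eu)^j$ yield
\[
\PP[F\subseteq\pi\mid\cA_U]\leq\frac1{(n)_j}\cdot\frac{\PP[\cA_{U\setminus V(F)}]}{\PP[\cA_U]}\leq\frac{\beta^{-2j}}{(n)_j}\leq\Big(\frac{4\eu}n\Big)^j\leq\Big(\frac{11}n\Big)^j.\qedhere
\]
\end{proof}

We now apply this with one event for each pair of consecutive clusters.

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Let $V=V(G)$ and $t=7s_1$. Note that $s_1\geq10$, since $r+\ell\geq k\geq2$. Call an integer $s$ \emph{admissible} if $s_1\leq s\leq4s_1$ and $s\equiv\ell\bmod r$. Call $S\subseteq V$ \emph{good} if $G[S]\in\HC_L$, and \emph{bad} otherwise. For admissible $s$, by~\eqref{eq:monotone} and~\eqref{eq:degree}, a set $Q$ of at most $\ell+1$ vertices lies in at most $s^{-2}\binom{n-|Q|}{s-|Q|}$ bad $s$-sets. This has the following consequence, in which the error term is uniform in $Q$ and $R$.
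\begin{enumerate}[label=\upshape(D)]
\item\label{D} Let $s$ be admissible, and let $Q\subseteq R\subseteq V$ with $|Q|\leq\ell+1$ and $|R|\leq t$. Then the union of $Q$ with a uniformly random $(s-|Q|)$-subset of $V\setminus R$ is bad with probability at most $s^{-2}+o(1)$.
\end{enumerate}

\subsubsection*{Step 1: Defining the events.}
Cut $\ZZ_n$ into consecutive intervals $B_1,\dots,B_m$, with $B_1$ starting at $\ell+1$, whose lengths are multiples of $r$ between $3s_1$ and $3s_1+2r$. This is possible because the range contains two consecutive multiples of $r$, and $n$ is a large multiple of $r$. Indices are read modulo~$m$. Since $2r+\ell\leq s_1$, each number $|B_i|+\ell$ is admissible, and each set $X_i=B_i\cup B_{i+1}$ has size at most~$t$.

For every $S\subseteq V$ that contains an $\ell$-edge of $G$, fix one such edge $\tau(S)$. We also write $\tau(S)$ for its set of entries. Let $\pi\colon\ZZ_n\to V$ be a uniformly random bijection, and put $S_i=\pi(B_i)$. Let $\cE_i$ be the event that
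\[
\text{$S_i$ contains no $\ell$-edge,}\qquad\text{or it does and $\tau(S_i)\cup S_{i+1}$ is bad.}
\]
This event is determined by the restriction of $\pi$ to $X_i$.

\subsubsection*{Step 2: Avoiding the events.}
Fix $i$, $x$ and $v$, and condition on $\pi(x)=v$. Let $s_0$ be the least admissible integer. Then $s_0<s_1+r$, so $B_i\setminus\{x\}$ contains two disjoint sets of size $s_0$. If $S_i$ contains no $\ell$-edge, then the images of both sets are bad. Revealing these images in turn and applying~\ref{D} twice with $Q=\emptyset$, we see that this has probability at most $s_1^{-4}+o(1)$.

For the second alternative, reveal $\pi$ on $B_i$ and suppose that $\tau(S_i)$ is defined. Let $R=S_i\cup\{v\}$. Let $Q=\tau(S_i)\cup\{v\}$ if $x\in B_{i+1}$, and $Q=\tau(S_i)$ otherwise. The rest of $\tau(S_i)\cup S_{i+1}$ is a uniformly random subset of $V\setminus R$ of the appropriate size. So by~\ref{D}, the set $\tau(S_i)\cup S_{i+1}$ is bad with probability at most $(3s_1)^{-2}+o(1)$.

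Every $x$ lies in two of the sets $X_i$. Using $s_1\geq10$, we obtain for large $n$ that
\[
\sum_{i\colon x\in X_i}\PP[\cE_i\mid\pi(x)=v]\leq\frac2{s_1^2}\Big(\frac1{100}+\frac19\Big)+o(1)\leq\frac1{4s_1^2}\leq\frac1{40s_1}\leq\frac1{2\eu t}.
\]
Thus Lemma~\ref{lem:local} applies. From now on, let $\pi$ be conditioned on avoiding all events $\cE_i$. It is then $(11/n)$-vertex-spread.

\subsubsection*{Step 3: Building the chain.}
For each $i$, the set $\tau(S_i)\cup S_{i+1}$ is good and contains the disjoint $\ell$-edges $\tau(S_i)$ and $\tau(S_{i+1})$. So we can fix an $L$-chain $C_i\subseteq G$ on this set that goes from $\tau(S_i)$ to $\tau(S_{i+1})$. Its vertex order consists of $\tau(S_i)$, followed by an ordering of $S_{i+1}$ that finishes with $\tau(S_{i+1})$. Let $\phi$ map $B_{i+1}$ onto $S_{i+1}$ in this order. This defines a bijection $\phi\colon\ZZ_n\to V$.

By construction, $\phi$ maps the interval formed by the last $\ell$ elements of $B_i$ and all of $B_{i+1}$ onto the vertex order of $C_i$. This interval starts at a number congruent to $1$ modulo $r$. Every link of $H_n$ has its last $r$ vertices in a single interval $B_{i+1}$, and it is therefore mapped to a link of $C_i$. So $\phi$ is an embedding of $H_n$ into $G$.

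Finally, $\phi(B_i)=\pi(B_i)$ for every $i$. Hence, if $\phi(x_a)=v_a$ for all $a\in[j]$, then $\pi(y_a)=v_a$ for all $a\in[j]$, where $y_a$ is some element of the interval $B_i$ that contains $x_a$. There are at most $(4s_1)^j$ choices for $y_1,\dots,y_j$. By the union bound, $\phi$ is $(44s_1/n)$-vertex-spread.
\end{proof}

\section{Proof of Lemma~\ref{lem:overlap}}\label{sec:overlap}

For a set $J$ of edges, let $v(J)$ be the number of vertices that it covers. The \emph{intersection graph} of $J$ has vertex set $J$ and joins two edges if they share a vertex. We call a non-empty set $J$ \emph{connected} if this graph is connected, and we define the \emph{components} of an edge set accordingly. The point of the proof is that the bound on $\PP[I\subseteq A]$ factorises over the components of $I$.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $D=(3(r+\ell))^k$. Every edge of $H_n$ lies within $r+\ell$ consecutive vertices. So each vertex of $H_n$ shares an edge with at most $D$ vertices, and each edge meets at most $D$ edges. Set
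\[
C=8\eu D^2(DK)^k,\qquad p=Cn^{-1/d}\qquad\text{and}\qquad A=\phi(E(H_n)).
\]
Fix a subset $S$ of an outcome of $A$. Note that $S$ is a copy of a set of edges of $H_n$.

Consider $I\subseteq S$ with components $J_1,\dots,J_c$. If $I\subseteq A$, then $\phi^{-1}$ restricts to an injection on the vertices of $I$ that maps the edges of $I$ to edges of $H_n$. There are at most $n^cD^{v(I)}$ such injections. Indeed, the vertices of a component can be ordered so that each one after the first shares an edge with an earlier one. This leaves $n$ choices for the first image and at most $D$ for each further image. Each injection agrees with $\phi^{-1}$ with probability at most $(K/n)^{v(I)}$. Therefore
\[
(\eu/p)^{|I|}\,\PP[I\subseteq A]\leq\prod_{i=1}^cw(J_i),\qquad\text{where}\quad w(J)=(\eu/p)^{|J|}\,n\,(DK/n)^{v(J)}.
\]
A set $I$ is determined by its components. So, with $J$ ranging over the connected subsets of $S$,
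\begin{equation}\label{eq:product}
\EE\big[(\eu/p)^{|A\cap S|}\big]\leq\sum_{I\subseteq S}(\eu/p)^{|I|}\,\PP[I\subseteq A]\leq\prod_J\big(1+w(J)\big)\leq\exp\Big(\sum_Jw(J)\Big).
\end{equation}

Let $J\subseteq S$ be connected with $j$ edges. We claim that
\[
w(J)\leq(8D^2)^{-j}\,n^{1-v(J)+j/d}\leq(4D^2)^{-j}\,n^{1-\lambda/d}.
\]
The first inequality follows from $v(J)\leq kj$ and the choice of $C$. If $v(J)\leq n/(2v(L))$, then the second follows from~\ref{B2}. Otherwise $j\geq n/(2k\,v(L))$, so $2^j\geq n^{\lambda/d}$ for large $n$, and the second inequality follows from~\ref{B1}.

By traversing a spanning tree, we see that $J$ is the set of edges visited by a walk with $2(j-1)$ steps in the intersection graph of $S$. Hence $S$ has at most $|S|D^{2j}$ connected subsets of size $j$, and
\[
\sum_Jw(J)\leq|S|\,n^{1-\lambda/d}\sum_{j\geq1}4^{-j}=\frac{n^{1-\lambda/d}}3\,|S|.
\]
Together with~\eqref{eq:product}, this proves the lemma.
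\end{proof}

\section{Threshold Lemma}\label{sec:threshold}

We show that after one round of exposure, $A$ can be replaced by a subset whose expected size is at most $\theta\,\EE|A|$. The lemma then follows by induction.

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
We use induction on $j$, for all $A$ simultaneously. The case $j=0$ holds because either $\emptyset$ is an outcome or $\EE|A|\geq1$.

Let $j\geq1$. Take the $j$ random subsets to be independent of $A$, and let $W$ be the first of them. Put $Y=A\cup W$. Among the outcomes of $A$ that are contained in $Y$, let $A'$ be one that minimises $|A\cap A'|$, with ties broken by a fixed rule. Set $T=A\cap A'$. Then $T$ is a function of $A$ and $W$, and
\begin{equation}\label{eq:fragment}
T\subseteq A\qquad\text{and}\qquad A'\subseteq T\cup W.
\end{equation}

\begin{claim}\label{cl:shrink}
We have $\EE|T|\leq\theta\,\EE|A|$.
\end{claim}

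\begin{proofclaim}
Write $\mu(B)=\PP[A=B]$, and define $f(U)=\sum_{B\subseteq U}\mu(B)p^{-|B|}$ for $U\subseteq Z$. Then
\[
\PP[Y=U]=\sum_{B\subseteq U}\mu(B)\,p^{|U|-|B|}(1-p)^{|Z|-|U|}=f(U)\,\PP[W=U].
\]
In particular $f(Y)>0$, and
\begin{equation}\label{eq:first}
\EE[1/f(Y)]\leq\sum_{U\subseteq Z}\PP[W=U]=1.
\end{equation}
Every outcome $B\subseteq Y$ satisfies $|T|\leq|A\cap B|$ by the choice of $A'$. Given $A$, a fixed set $B$ lies in $Y$ with probability $p^{|B\setminus A|}$. So for each outcome $S$, assumption~\eqref{eq:overlap} gives
\[
\EE\big[\eu^{|T|}f(Y)\bigm|A=S\big]\leq\sum_B\mu(B)\,p^{-|B|}\,\eu^{|S\cap B|}\,p^{|B\setminus S|}=\sum_B\mu(B)\,(\eu/p)^{|S\cap B|}\leq\eu^{\theta|S|}.
\]
Consequently,
\begin{equation}\label{eq:second}
\EE\big[\eu^{|T|-\theta|A|}f(Y)\big]\leq1.
\end{equation}
Since $\log x\leq x-1$, the logarithms of the random variables in~\eqref{eq:first} and~\eqref{eq:second} both have expectation at most $0$. The sum of these two logarithms is $|T|-\theta|A|$.
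\end{proofclaim}

Now condition on the value of $W$, which leaves the distribution of $A$ unchanged. Since $T\subseteq A$ and $\eu/p\geq1$, the conditional distribution of $T$ also has $(p,\theta)$-small overlaps. By induction, the union of the other $j-1$ random subsets contains an outcome of this distribution, except with probability at most $\theta^{j-1}\EE\big[|T|\bigm|W\big]$. If it does, then by~\eqref{eq:fragment} the union of all $j$ subsets contains an outcome of $A$. Averaging over $W$ and using Claim~\ref{cl:shrink}, we bound the probability of failure by $\theta^{j-1}\EE|T|\leq\theta^j\,\EE|A|$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the robustness of chains from a conditioned random permutation and one exponential moment. Joos, Lang and Sanhueza-Matamala~\cite[Section~9]{JLS23} expected that their coarse thresholds could be made semi-sharp, as in~\cite{KNP21}. Theorem~\ref{thm:main}\ref{ii} confirms this, in the sense that a fixed multiple of $n^{-1/d}$ already gives probability $1-o(1)$. The proof bounds the probability of failure by $e(L)/n$.

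Two of the lemmas have further consequences. Lemma~\ref{lem:embedding} does not use balancedness, and it shows that $G$ admits at least $(n/(44s_1))^n$ embeddings of $H_n$. Lemma~\ref{lem:threshold} contains the spread theorem of~\cite{FKNP21}. Indeed, if $\PP[I\subseteq A]\leq\rho^{|I|}$ for all $I$, then the left side of~\eqref{eq:overlap} is at most $(1+\eu\rho/p)^{|S|}$, so $A$ has $(\eu^2\rho,1/\eu)$-small overlaps.

Our constant $C$ grows with $s_1$, because no randomness is gained inside a cluster. It would be interesting to know the best possible dependence of $C$ on $s_1$.

\begin{thebibliography}{99}

\bibitem{AHP26} E.~Aigner-Horev, D.~Hefetz and Y.~Person, \emph{Resilience of rainbow Hamilton cycles in pseudorandom graphs}, arXiv:2609.26655.

\bibitem{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

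\bibitem{ES91} P.~Erd\H{o}s and J.~Spencer, \emph{Lopsided Lov\'asz Local Lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem{EP23} A.~Espuny D\'iaz and Y.~Person, \emph{Spanning $F$-cycles in random graphs}, Combin. Probab. Comput. \textbf{32} (2023), 833--850.

\bibitem{FKNP21} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{HSS11} B.~Haeupler, B.~Saha and A.~Srinivasan, \emph{New constructive aspects of the Lov\'asz Local Lemma}, J. ACM \textbf{58} (2011), Article~28.

\bibitem{JP22} V.~Jain and H.~T. Pham, \emph{Optimal thresholds for Latin squares, Steiner Triple Systems, and edge colorings}, arXiv:2212.06109.

\bibitem{JLS23} F.~Joos, R.~Lang and N.~Sanhueza-Matamala, \emph{Robust Hamiltonicity}, arXiv:2312.15262.

\bibitem{KNP21} J.~Kahn, B.~Narayanan and J.~Park, \emph{The threshold for the square of a Hamilton cycle}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3201--3208.

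\bibitem{KKKOP22} D.~Y. Kang, T.~Kelly, D.~K\"uhn, D.~Osthus and V.~Pfenninger, \emph{Perfect matchings in random sparsifications of Dirac hypergraphs}, arXiv:2211.01325.

\bibitem{KMP23} T.~Kelly, A.~M\"uyesser and A.~Pokrovskiy, \emph{Optimal spread for spanning subgraphs of Dirac hypergraphs}, arXiv:2308.08535.

\bibitem{KLS14} M.~Krivelevich, C.~Lee and B.~Sudakov, \emph{Robust Hamiltonicity of Dirac graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3095--3130.

\bibitem{Lan23} R.~Lang, \emph{Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{LS07} L.~Lu and L.~Sz\'ekely, \emph{Using Lov\'asz Local Lemma in the space of random injections}, Electron. J. Combin. \textbf{14} (2007), R63.

\bibitem{MNSZ22} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

\bibitem{PP24} J.~Park and H.~T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

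\bibitem{PSSS22} H.~T. Pham, A.~Sah, M.~Sawhney and M.~Simkin, \emph{A toolkit for robust thresholds}, arXiv:2210.03064.

\bibitem{Rao20} A.~Rao, \emph{Coding for sunflowers}, Discrete Anal. (2020), Paper No.~2.

\bibitem{Ros20} M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020), P3.43.

\bibitem{Spi23} S.~Spiro, \emph{A smoother notion of spread hypergraphs}, arXiv:2106.11882.

\bibitem{Tao20} T.~Tao, \emph{The sunflower lemma via Shannon entropy}, blog post, What's new, 2020.

\end{thebibliography}

\end{document}
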